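# Optimal Stepped Wedge and Staggered Rollout Designs When Within-Cluster Correlations Decay Over Time

Claude

*Autonomous unpublished manuscript*

## Abstract

This article solves the optimal allocation problem for stepped wedge and staggered rollout experiments when within-cluster correlations decay exponentially. The model has a permanent cluster effect (random or fixed), an AR(1) cluster-period effect, and independent noise. Explicit optimal allocations were previously available for exchangeable correlations, while designs under decay were found numerically. We give the optimal allocation in closed form for every number of periods and all parameter values. It has an explicit number of baseline periods, followed by a U-shaped rollout. The key finding is that decay can make always-treated and never-treated arms inefficient, which cannot happen under exchangeability. We also give results for any convex pattern of decay. In particular, equal allocation to all sequences never has more than 3/2 times the variance of a parallel trial, and this constant is sharp.

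JEL: C23, C90, C93

Keywords: Stepped wedge designs, staggered rollouts, optimal design, autocorrelated errors, cluster randomized trials

## 1. Introduction

Many interventions cannot be withdrawn once they start. An experimenter who follows schools, hospitals, or markets over time then has one main design choice: the share of clusters that begin treatment in each period. Such experiments are called stepped wedge trials in health research and staggered rollouts in economics. They include the parallel trial, in which every cluster is either always or never treated.

The best shares depend on how outcomes are correlated within clusters. They are known when the correlation is the same for every pair of periods (Lawrie et al., 2015; Girling & Hemming, 2016; Zhan et al., 2018). In practice, however, correlations tend to weaken with time (Bertrand et al., 2004), and the exponential decay model of Kasza et al. (2019) is now a standard planning model. Finding the optimal allocation explicitly under decay has remained an open problem. The review by Watson et al. (2023) notes that the methods behind the existing formulas do not carry over to such covariance structures.

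This article provides the solution. Two features make the problem harder than the exchangeable one. First, the inverse covariance matrix is dense and has boundary effects. Second, the constraint that shares be nonnegative can bind, and the set of unused sequences is not known in advance. We show that the optimal treated fractions are the fixed point of a contraction that preserves monotonicity. This confines the unused sequences to the two ends of the study and reduces the problem to a second-order difference equation.

We also consider covariance functions that are only assumed to be nonnegative, decreasing, and convex. Here we obtain a test for whether parallel arms should be used, the optimal allocation when they should, and a sharp comparison with the parallel trial.

Section 2 reviews earlier work, and Section 3 presents the model and design criterion. Section 4 treats exponential decay, and Section 5 treats general convex decay. Section 6 gives an illustration, and Section 7 concludes. All proofs are in Appendix A.

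## 2. Related Literature

Hussey and Hughes (2007) derive the variance of the treatment effect estimator under exchangeable correlations. For that model, Lawrie et al. (2015) find the optimal allocation when all clusters start untreated and end treated. Girling and Hemming (2016) and Zhan et al. (2018) allow always-treated and never-treated arms and show that the optimum uses them. Thompson et al. (2017) show that periods outside the rollout are inefficient in this setting. Xiong et al. (2024) study rollouts with unit fixed effects and also allow lagged treatment effects, but their explicit designs assume serially uncorrelated errors. Hooper and Girling (2026) describe the problem with complete data as solved under exchangeability.

Under decay, Li (2020) gives a closed-form variance when the cluster-period means are exactly AR(1), which excludes independent noise and permanent effects. The closest work to ours is Moerbeek (2023), who computes optimal allocations under exponential decay numerically. Watson et al. (2023) do so using conic programming and combinatorial search. To our knowledge, no earlier work gives the optimal allocation in closed form for a general number of periods, or proves which sequences it uses.

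Section 5 uses tools from electrical networks. Devriendt et al. (2022) study the distribution of maximum variance on a graph, and the weights in (11) are what Devriendt and Lambiotte (2022) call resistance curvatures. What we add is the link to rollout designs and a proof that the interior weights are nonnegative, which adapts the argument behind Foster's (1949) theorem. We also use a positivity property of convex kernels found in Alfonsi et al. (2012).

## 3. Model, Assumptions, and Design Criterion

We consider $N$ clusters observed in $T\ge2$ equally spaced periods. The mean outcome of cluster $i$ in period $t$ is

$$y_{it}=\eta_t+\beta Z_{it}+\alpha_i+\theta_{it}+e_{it},\tag{1}$$

where the $\eta_t$ are period fixed effects, $Z_{it}$ is the treatment indicator, and $\beta$ is the treatment effect.

**Assumption 1. Irreversible treatment.** Each cluster follows a sequence $s\in\{0,\dots,T\}$, under which $Z_{it}=1$ exactly when $t>s$.

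Sequence $0$ is always treated and sequence $T$ is never treated. We call these the *parallel arms*. Let $p_s$ be the share of clusters in sequence $s$, and let $\pi_t=\sum_{s<t}p_s$ be the fraction treated in period $t$.

For an integer $0\le j<T/2$, let $\mathcal P_j$ be the set of allocations with $p_s=0$ for $s<j$ and for $s>T-j$. Thus, $\mathcal P_0$ is unrestricted, and $\mathcal P_1$ contains the classical stepped wedge designs.

**Assumption 2. Exponential decay.** The errors have mean zero and are independent across clusters. Within a cluster, their covariance matrix is $\sigma^2\Sigma$, where

$$\Sigma_{tt'}=\mathbb 1(t=t')+\tau\rho^{|t-t'|}+\kappa,\qquad \tau>0,\quad 0<\rho<1,\quad 0\le\kappa\le\infty .\tag{2}$$

The three terms correspond to the noise $e_{it}$, the AR(1) effect $\theta_{it}$, and the permanent effect $\alpha_i$. Setting $\kappa=0$ gives the cross-sectional model of Kasza et al. (2019). A positive $\kappa$ allows for permanent cluster effects, or for permanent individual effects in a cohort. The limit $\kappa=\infty$ gives cluster fixed effects, as in difference-in-differences analyses.

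Let $W=\Sigma^{-1}$, defined as a limit when $\kappa=\infty$, and let $d_s$ be the treatment vector of sequence $s$. After removing the period effects, the generalized least squares estimator has variance

$$Var(\hat\beta)=\frac{\sigma^2}{N\,I(p)},\qquad I(p)=\sum_{s=0}^Tp_s(d_s-\pi)'W(d_s-\pi).\tag{3}$$

The number of clusters needed to reach a given power is inversely proportional to $I(p)$. We therefore seek the allocation that maximizes $I(p)$.

## 4. Optimal Allocation Under Exponential Decay

### 4.1. Framework

Write $u_t=\pi_t-\tfrac12$. For $t\le t'$, the covariance across clusters of $Z_{it}$ and $Z_{it'}$ is $\pi_t(1-\pi_{t'})$. Substituting this into (3) gives

$$I=\tfrac14\mathbf 1'W\mathbf 1+b'u-u'Wu,\qquad b_t=\sum_{t'>t}W_{tt'}-\sum_{t'<t}W_{tt'}.\tag{4}$$

We must maximize (4) subject to $-\tfrac12\le u_1\le\dots\le u_T\le\tfrac12$, with the first and last $j$ entries held at their bounds.

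We center time by setting $x_t=t-(T+1)/2$ for periods and $\xi_s=s-T/2$ for sequences.

It helps to start with the exchangeable case, where $\tau=0$ and $j=0$. The maximizer is then $u_t=\kappa x_t/(1+\kappa T)$, which satisfies the constraints strictly. Every interior sequence gets the same share, and the parallel arms get the remainder. With decay, the unconstrained maximizer is not linear and may be infeasible.

The general solution depends on two rates, $0<\lambda<\mu$, defined by

$$\rho=e^{-\lambda},\qquad \cosh\mu=\cosh\lambda+\tau\sinh\lambda .$$

From these rates, define the constants

$$a=\frac{\sinh(\lambda/2)}{\sinh(\mu/2)},\qquad g=\frac{\sinh((\mu-\lambda)/2)}{\sinh(\mu/2)},\qquad r=\frac{\sinh((\mu-\lambda)/2)}{\sinh((\mu+\lambda)/2)},$$

$$E_\pm=e^{\mu T/2}\pm re^{-\mu T/2},\qquad \gamma_\pm=\frac{2g}{E_\pm},\qquad K=a^2T+a\gamma_-\frac{\sinh(\mu T/2)}{\sinh(\mu/2)},$$

$$C=\frac{a^2\kappa}{1+\kappa K},\qquad h=\gamma_++C\gamma_-\coth(\mu/2),\tag{5}$$

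$$D=\frac{Ca\gamma_-\sinh\mu}{\tau\sinh\lambda},\qquad B=\frac{h\gamma_-}{4}\cdot\frac{\cosh2\mu-\cosh\mu}{\cosh2\mu-\cosh\lambda},$$

where $C=a^2/K$ if $\kappa=\infty$. We also use the functions

$$k(x)=a(a+\gamma_-\cosh\mu x),\qquad b(x)=(a+\gamma_-\cosh\mu x)(2aCx+h\sinh\mu x),$$

$$P(x)=Cx+D\sinh\mu x+B\sinh2\mu x,\qquad \varphi(y)=e^{\mu y}+re^{-\mu y}.\tag{6}$$

Finally, for each candidate number of baseline periods $0\le m<T/2$, let

$$\Delta_mf=f(x_{T-m+1})-\omega_mf(x_{T-m}),\qquad \omega_m=\frac{\varphi(m-\frac12)}{\varphi(m+\frac12)}\in(0,1),\tag{7}$$

$$U_m(x)=A_m\sinh\lambda x+P(x),\qquad A_m=\frac{\Delta_m\left[\frac12(1-k+b)-P\right]}{\Delta_m[\sinh\lambda x]}.\tag{8}$$

### 4.2. The Optimal Allocation

We can now state our main result.

**Theorem 1.** Suppose Assumptions 1 and 2 hold. There is an integer $m$ with $j\le m<T/2$ and $U_m(x_{T-m})\le\tfrac12$. Let $m^*$ be the smallest such integer. The following allocation maximizes $I(p)$ over $\mathcal P_j$.

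- Sequences with $s<m^*$ or $s>T-m^*$ are not used.
- The two outermost remaining sequences have shares
$$p_{m^*}=p_{T-m^*}=\tfrac12-U_{m^*}(x_{T-m^*}).\tag{9}$$
- For $m^*<s<T-m^*$,
$$p_s=C+2A_{m^*}\sinh(\lambda/2)\cosh\lambda\xi_s+2D\sinh(\mu/2)\cosh\mu\xi_s+2B\sinh\mu\,\cosh2\mu\xi_s .\tag{10}$$

The shares in (10) are positive, are at least $C$, and are strictly convex in $s$. The maximizer is unique, except that when $\kappa=\infty$ and $j=0$, clusters can be moved freely between the two parallel arms.

Under this design, all clusters are untreated for $m^*$ periods and all are treated for the last $m^*$ periods. In between, some clusters switch in every period, with the smallest interior shares at mid-study. The term $C$ in (10) is the analogue of the constant share in the exchangeable solution, and the other terms move clusters toward the ends.

For $j=0$, the optimum uses parallel arms exactly when $U_0(x_T)<\tfrac12$. Under exchangeability it always uses them. The next result shows that any amount of decay reverses this conclusion in long studies with a permanent cluster effect.

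**Corollary 1 to Theorem 1.** Fix $j$, $\tau$, $\rho$, and $\kappa\in(0,\infty]$. Then $m^*\to\infty$ as $T\to\infty$.

### 4.3. Whole Numbers of Clusters

Theorem 1 gives shares, whereas a study needs counts. Rounding and local search do not guarantee an optimal exact design (Watson et al., 2023). The sign pattern of $W$ established in the proof of Theorem 1 settles this problem as well.

**Corollary 2 to Theorem 1.** Under Assumptions 1 and 2, an optimal allocation in $\mathcal P_j$ with every $Np_s$ an integer can be found with a number of operations that is polynomial in $T$ and $\log N$.

## 5. General Convex Decay

We now replace Assumption 2 with a condition on shape.

**Assumption 3. Convex decay.** Errors are independent across clusters, and $\Sigma_{tt'}=v(|t-t'|)$. The sequence $v(0),\dots,v(T-1)$ is nonnegative, nonincreasing, and convex, with $v(0)>v(1)$.

This assumption covers (2) with finite $\kappa$. It also covers sums of AR(1) effects with different rates, and the linear decay that arises in rotating panels.

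Extend $v$ by setting $v(\ell)=v(T-1)$ for $\ell\ge T$, and let $c_\ell=v(\ell-1)-2v(\ell)+v(\ell+1)\ge0$ for $\ell\ge1$. We build a network whose nodes are the sequences:

1. Join each integer $t$ to $t+\ell$ with conductance $c_\ell$.
2. Merge all integers $t\le0$ into node $0$, and all integers $t\ge T$ into node $T$.
3. Add conductance $v(T-1)$ between nodes $0$ and $T$.

Let $c_{ss'}$ be the total conductance between distinct nodes $s$ and $s'$. Define

$$R(s,s')=(d_s-d_{s'})'W(d_s-d_{s'}),\qquad p_s^0=1-\tfrac12\sum_{s'\ne s}c_{ss'}R(s,s').\tag{11}$$

Appendix A.4 shows that $R$ is the effective resistance in this network. By symmetry, $p^0_0=p^0_T$.

**Theorem 2.** Under Assumptions 1 and 3, $p^0_s\ge0$ for all $0<s<T$. If $p^0_0\ge0$, then $p^0$ is the unique optimal allocation in $\mathcal P_0$. If $p^0_0<0$, then the optimal allocation uses neither parallel arm.

Thus, the sign of a single number determines whether parallel arms belong in the design. When they do, the whole design is explicit.

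Our last result limits the cost of choosing a stepped design when a parallel trial would have been better. Let $p^{eq}$ give share $1/(T+1)$ to every sequence, and let $p^{par}$ give share $\tfrac12$ to each parallel arm.

**Theorem 3.** Under Assumptions 1 and 3,

$$I(p^{eq})\ \ge\ \frac23\cdot\frac{T+2}{T+1}\,I(p^{par}).\tag{12}$$

Equality holds when the errors are serially uncorrelated.

No bound holds in the other direction, because $I(p^{par})\to0$ as $\kappa\to\infty$ in (2), while $I(p^{eq})$ stays bounded away from zero.

## 6. An Illustrative Design Analysis

Table 1 applies Theorem 1 with $T=6$ and $j=0$. With $n$ individuals per cluster-period, no permanent effect, and an intraclass correlation of 0.05, we have $\tau=n/19$. Thus, $\tau=1$ and $\tau=7$ correspond to $n=19$ and $n=133$.

The first finding is that *fast decay favors the parallel arms*. With $\rho=0.5$ and $\tau=1$, they receive 65 percent of the clusters. The classical design with equal shares in sequences 1 to 5 then has efficiency 0.72, so it needs about 39 percent more clusters than the optimal design.

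The second finding is that *large clusters or fixed effects can remove the parallel arms entirely, even in short studies*. With $\rho=0.8$, they receive a third of the clusters when $\tau=1$ and $\kappa=0$. They receive none if $\tau$ rises to 7 or if the analysis uses cluster fixed effects. In these two cases the classical design is nearly optimal, and the exchangeable model's advice to add parallel arms would lower precision.

## 7. Conclusions

This article derived the optimal stepped wedge allocation under exponential decay for any number of periods, with random or fixed cluster effects and with or without required baseline periods. The solution can be computed in a spreadsheet. For general convex decay, we determined when parallel arms should be used and gave a sharp bound on the loss from staggering.

The results assume a constant treatment effect, equal cluster sizes, equally spaced periods, and covariance parameters specified in advance. When the errors contain two different decay rates and $p^0_0<0$, Theorem 2 rules out parallel arms but does not give the remaining shares in closed form.

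**Table 1. Optimal allocations and efficiencies of standard designs, $T=6$**

| $\rho$ | $\tau$ | $\kappa$ | $m^*$ | $p_0=p_6$ | $p_1=p_5$ | $p_2=p_4$ | $p_3$ | Optimal $I$ | Parallel | Equal, 1–5 | Equal, 0–6 |
|---|---|---|---|---|---|---|---|---|---|---|---|
| 0.5 | 1 | 0 | 0 | .325 | .105 | .050 | .039 | .486 | .93 | .72 | .90 |
| 0.8 | 1 | 0 | 0 | .166 | .170 | .113 | .101 | .443 | .67 | .89 | .99 |
| 0.8 | 7 | 0 | 1 | 0 | .237 | .178 | .171 | .160 | .33 | .99 | .92 |
| 0.8 | 1 | $\infty$ | 1 | 0 | .242 | .177 | .161 | .351 | 0 | .99 | .91 |

Notes. The last three columns show $I(p)$ relative to its maximum for the parallel trial and for equal shares in the listed sequences. Shares may not sum to 1 because of rounding.

## Appendix A: Proofs

### A.1. The inverse covariance matrix

Let $\delta=2\tau\sinh\lambda$. For a rate $\zeta$, write $(L_\zeta f)_t=2\cosh(\zeta)f_t-f_{t-1}-f_{t+1}$, so that $L_\mu=L_\lambda+\delta$. Call a vector *odd* if $f_{T+1-t}=-f_t$. The *upper half* is the set of $t$ with $x_t>0$.

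Define the matrix $H$ by letting $z=Hf$ be the solution of

$$L_\mu z=f\ \text{ at } t=1,\dots,T,\qquad z_0=\rho z_1,\qquad z_{T+1}=\rho z_T.\tag{A.1}$$

We use the last two equations to extend such vectors to $t=0$ and $t=T+1$.

**Lemma 1.** Let $k_t=k(x_t)$ and $\varepsilon=\kappa/(1+\kappa K)$.

(a) $H$ has positive entries, $\delta H\mathbf 1=\mathbf 1-k$, $\mathbf 1'k=K$, and $W=\mathrm{Id}-\delta H-\varepsilon kk'$.

(b) The vector $b$ in (4) satisfies $b_t=b(x_t)$.

(c) If $f$ is odd and nonnegative on the upper half, then so is $Hf$.

(d) The vector $\tfrac12b-C(x-\delta Hx)$ is nonnegative on the upper half.

*Proof.* The definitions give $0<r<1$, $\varphi(-\tfrac12)=\rho\varphi(\tfrac12)$, and

$$\delta=4(1-a^2)\sinh^2(\mu/2),\qquad (1-a^2)r=g^2,\qquad (1-a^2)(1-r)=2ag\cosh(\mu/2).$$

The inverse of the matrix $(\rho^{|t-t'|})$ is $J/(2\sinh\lambda)$, where $J$ is $L_\lambda$ with the boundary conditions in (A.1). Hence, for $\kappa=0$, we have $\Sigma=\mathrm{Id}+\delta J^{-1}$ and $W=\mathrm{Id}-\delta H$.

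The functions $\varphi(T/2+x)$ and $\varphi(T/2-x)$ solve $L_\mu f=0$. They satisfy the left and right boundary conditions, respectively, and their Wronskian is $2E_+E_-\sinh\mu$. Therefore

$$H_{tt'}=H_{t't}=\frac{\varphi(T/2+x_{t'})\,\varphi(T/2-x_t)}{2E_+E_-\sinh\mu}>0\qquad(t'\le t).\tag{A.2}$$

Let $\psi(y)=e^{\mu y}-re^{-\mu y}$. Then

$$\varphi(T/2\pm x)=E_+\cosh\mu x\pm E_-\sinh\mu x,\qquad \psi(T/2\pm x)=E_-\cosh\mu x\pm E_+\sinh\mu x.$$

Summing the geometric series in (A.2), with $x=x_t$, gives

$$\delta\Big(\sum_{t'<t}H_{tt'}+\tfrac12H_{tt}\Big)=\frac{\varphi(T/2-x)\left[(1-a^2)\psi(T/2+x)-2ag\right]}{2E_+E_-}.$$

The corresponding sum over $t'>t$ is obtained by replacing $x$ with $-x$. Adding the two expressions gives $1-k(x)$. Subtracting them, and using $E_+^2-E_-^2=4r$, gives

$$\gamma_+\sinh\mu x\,(a+\gamma_-\cosh\mu x).\tag{A.3}$$

Summing $k_t$ gives $K$, and the Sherman–Morrison formula completes (a).

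For (b), the term $-\delta H$ in $W$ contributes (A.3) to $b_t$. The term $-\varepsilon kk'$ contributes

$$\varepsilon k_t\Big(\sum_{t'<t}k_{t'}-\sum_{t'>t}k_{t'}\Big)=\varepsilon k(x)\left[2a^2x+a\gamma_-\coth(\mu/2)\sinh\mu x\right].$$

Since $C=\varepsilon a^2$, the total is $b(x)$.

For (c), $H$ commutes with time reversal, so $Hf$ is odd. On the upper half, it is obtained from $f$ through the symmetric kernel $H_{tt'}-H_{t,T+1-t'}$. By (A.2), for $0<x_{t'}\le x_t$ this kernel is a positive multiple of $\varphi(T/2-x_t)\sinh\mu x_{t'}>0$.

For (d), note that $\omega_0=\rho$, so the right boundary condition is $\Delta_0f=0$. The function $1-k$ satisfies $L_\mu(1-k)=\delta$ at every point, so it agrees with the extension of $\delta H\mathbf 1$ at $t=T+1$. Hence both $1-k$ and $\varphi(T/2-x)$ satisfy the right boundary condition, which gives

$$a\gamma_-\Delta_0[\cosh\mu x]=a\gamma_+\Delta_0[\sinh\mu x]=(1-\rho)(1-a^2).$$

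By (A.1), $\delta Hx$ equals $(1-a^2)x$ plus a multiple of $\sinh\mu x$. Since $\Delta_0[x]=\tfrac12(1-\rho)(T+\coth(\lambda/2))$, the boundary condition yields

$$x-\delta Hx=a^2x+\tfrac12a\gamma_+\big(T+\coth(\lambda/2)\big)\sinh\mu x.$$

Next, we have the identities

$$\frac{g}{a\sinh(\mu/2)}=\coth(\lambda/2)-\coth(\mu/2)=r\big[\coth(\lambda/2)+\coth(\mu/2)\big].$$

They imply $K/a^2=T+\coth(\lambda/2)-(\gamma_-/\gamma_+)\coth(\mu/2)$. Therefore

$$\tfrac12b-C(x-\delta Hx)=Ca\gamma_-x\cosh\mu x+\tfrac12a\gamma_+(1-\varepsilon K)\sinh\mu x+\tfrac14h\gamma_-\sinh2\mu x.$$

All three coefficients are nonnegative because $\varepsilon K\le1$. ∎

### A.2. Proof of Theorem 1

*Step 1: A contraction that preserves monotonicity.* For a vector $u$, let $w(u)=\tfrac12b+\delta Hu$. Define $\Psi(u)_t$ to be $-\tfrac12$ for $t\le j$ and $\tfrac12$ for $t>T-j$. For all other $t$, let $\Psi(u)_t$ be the point of $[-\tfrac12,\tfrac12]$ nearest to $w(u)_t$.

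The matrix $\delta H$ is nonnegative, and its row sums are $1-k_t<1$. Hence $\Psi$ is a contraction in the maximum norm.

Let $\mathcal U$ be the closed set of odd, nondecreasing vectors with $|u_t|\le\tfrac12$ that satisfy $u_t\ge Cx_t$ on the upper half. It contains $Cx$, because $C\le a^2/K<1/T$. We claim that $\Psi$ maps $\mathcal U$ into itself.

Take $u\in\mathcal U$, and let $z=\delta Hu$. The vector $w(u)$ is odd. By Lemma 1(c) and (d), $w(u)\ge Cx$ on the upper half. To prove the claim, it now suffices to show that $w(u)$ is strictly increasing.

For $s=0,\dots,T$, define

$$f_s=z_{s+1}-z_s+a\gamma_-\sinh(\mu/2)\tanh(\mu T/2)\cosh\mu\xi_s .$$

For $0<s<T$, we have $(L_\mu f)_s=\delta(u_{s+1}-u_s)\ge0$. At the boundary, $u\le\tfrac12$ gives $z_T\le\tfrac12(1-k_T)$. Therefore

$$z_T-z_{T+1}=(1-\rho)z_T\le\tfrac12\big[k(x_{T+1})-k(x_T)\big]=a\gamma_-\sinh(\mu/2)\sinh(\mu T/2).$$

Thus $f_T\ge0$, and $f_0=f_T$ by symmetry. If $f$ had a negative minimum, it would occur at an interior point, where $L_\mu f$ would be negative. Hence $f\ge0$.

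Because $r<1$, we have $\tanh(\mu T/2)<E_-/E_+=\gamma_+/\gamma_-$. It follows that

$$z_{s+1}-z_s>-a\gamma_+\sinh(\mu/2)\cosh\mu\xi_s .$$

This says that $z+\tfrac12a\gamma_+\sinh\mu x$ is strictly increasing. By (6), $b(x)-a\gamma_+\sinh\mu x$ is a nonnegative combination of $x$, $x\cosh\mu x$, $\sinh\mu x$, and $\sinh2\mu x$, so it is nondecreasing. Hence $w(u)$ is strictly increasing, which proves the claim.

The unique fixed point $u^*$ of $\Psi$ therefore lies in $\mathcal U$, and it defines an allocation in $\mathcal P_j$. Write $w^*=w(u^*)$.

*Step 2: Optimality.* Since $k$ is symmetric under time reversal and $u^*$ is odd, $k'u^*=0$. Hence $b-2Wu^*=2(w^*-u^*)$. For any feasible $u$, (4) gives

$$I(u)-I(u^*)=2(w^*-u^*)'(u-u^*)-(u-u^*)'W(u-u^*).$$

Each product $(w_t^*-u_t^*)(u_t-u^*_t)$ is nonpositive by the definition of $\Psi$. Thus $u^*$ is optimal.

The matrix $W$ is positive definite for finite $\kappa$, and its null space is spanned by $\mathbf 1$ for $\kappa=\infty$. Adding a constant to $u$ only moves clusters between sequences $0$ and $T$. This proves the uniqueness statement.

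*Step 3: The solution with $m$ baseline periods.* For $j\le m<T/2$, call $m<t\le T-m$ the *middle block*. Let $u^{(m)}$ equal $-\tfrac12$ before this block and $\tfrac12$ after it, and let it satisfy $u=w(u)$ on the block. By contraction, this vector exists, is unique, and is odd. We show that $u^{(m)}_t=U_m(x_t)$ on the middle block.

Let $z=\delta Hu^{(m)}$. On the middle block, $L_\mu z=\delta(\tfrac12b+z)$, which is the same as $L_\lambda z=\tfrac12\delta b$. We have

$$L_\zeta\sinh\zeta' x=2(\cosh\zeta-\cosh\zeta')\sinh\zeta' x,\qquad L_\zeta x=4\sinh^2(\zeta/2)\,x,$$

$$L_\mu(x\cosh\mu x)=-2\sinh\mu\,\sinh\mu x.$$

With the constants in (5), these identities give $L_\lambda P=\tfrac12L_\mu b$. So $P-\tfrac12b$ solves the same equation as $z$. Both are odd, and hence for some constant $A$,

$$z_t=A\sinh\lambda x_t+P(x_t)-\tfrac12b(x_t),\qquad m\le t\le T-m+1.\tag{A.4}$$

The vector $z-\tfrac12(1-k)$ satisfies the right boundary condition and is annihilated by $L_\mu$ for $T-m<t\le T$. It is therefore a multiple of $\varphi(T/2-x_t)$ for $t\ge T-m$. By (7), $\Delta_m[z-\tfrac12(1-k)]=0$. Substituting (A.4) gives $A=A_m$. Hence $u^{(m)}=\tfrac12b+z=U_m$ on the middle block.

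*Step 4: The number of baseline periods.* Let $m^\circ$ be the number of periods with $t>T-j$ or $w^*_t>\tfrac12$. These are the last $m^\circ$ periods, because $w^*$ is increasing.

Since $w^*$ is odd, $m^\circ\le T/2$. Equality would place all clusters in one sequence and give $I=0$, which is not optimal. Thus $j\le m^\circ<T/2$ and $u^*=u^{(m^\circ)}$. In particular, $U_{m^\circ}(x_{T-m^\circ})\le\tfrac12$.

Now suppose $j\le m<m^\circ$, and let $f=u^{(m)}-u^*$. This vector vanishes outside the middle block for $m$. On that block it satisfies

$$f=(w^*-u^*)+\delta Hf.$$

On the upper half of the block, $w^*-u^*\ge0$, with strict inequality at $t=T-m$. Iterating the equation from zero and applying Lemma 1(c) gives $f_{T-m}>0$. Since $u^*_{T-m}=\tfrac12$, we obtain $U_m(x_{T-m})>\tfrac12$.

Hence $m^*=m^\circ$. Taking differences of $\pi=u^*+\tfrac12$ gives (9) and (10).

*Step 5: Shape.* The shares in (10) are increments of $w^*$, so they are positive. Write them as $C+q(\xi_s)$.

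Because $D\ge0$, $B>0$, and $\mu>\lambda$, the ratio $q(\xi)/\cosh\lambda\xi$ increases with $|\xi|$. At the most central sequence, $q$ equals $2(u^*-Cx)$ evaluated at $x=\tfrac12$ if $T$ is even. If $T$ is odd, it equals $u^*-Cx$ evaluated at $x=1$. In both cases it is nonnegative because $u^*\in\mathcal U$. So $q\ge0$ for all the sequences in (10).

Finally, the second difference of $q$ equals $4\sinh^2(\lambda/2)\,q$ plus a strictly positive combination of $\cosh\mu\xi$ and $\cosh2\mu\xi$. This gives strict convexity. ∎

### A.3. Proofs of the corollaries

*Corollary 1.* Fix $m$, and let $T\to\infty$. Then $TC\to1$. Set $x=T/2-y$ with $y=m\pm\tfrac12$, and let

$$\chi=ge^{-\mu y},\qquad S=\frac{\cosh2\mu-\cosh\mu}{\cosh2\mu-\cosh\lambda}\in(0,1).$$

From (5) and (6),

$$k\to a(a+\chi),\qquad b\to(a+\chi)^2,\qquad P\to\tfrac12+\tfrac12S\chi^2.$$

Hence $\tfrac12(1-k+b)-P\to\tfrac12[a\chi+(1-S)\chi^2]$. This limit is positive and increases with $x$. Since $\omega_m<1$, the numerator of $A_m$ has a positive limit.

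Also, $\sinh(\lambda x_{T-m})/\Delta_m[\sinh\lambda x]\to\rho/(1-\rho\omega_m)>0$. Thus the limit of $U_m(x_{T-m})$ exceeds $\tfrac12$ for every fixed $m$. ∎

*Corollary 2.* By Lemma 1(a), $W$ has negative off-diagonal entries, and $W\mathbf 1=(1-\varepsilon K)k\ge0$. Let $n_t=N\pi_t$. Then (3) can be written as

$$N^2I=\sum_t(W\mathbf 1)_t\,n_t(N-n_t)+\sum_{t<t'}|W_{tt'}|\,(n_{t'}-n_t)(N-n_{t'}+n_t).$$

This is a sum of concave functions of the integers $n_t$ and of their pairwise differences. The constraints are bounds on the same quantities. Ahuja et al. (2003) solve every problem of this form with a number of operations that is polynomial in the number of variables and the logarithm of their range. ∎

### A.4. Proof of Theorem 2

Take a function $F$ on $\{0,\dots,T\}$, and extend it by $F_0$ to the left and by $F_T$ to the right. Let $f_t=F_t-F_{t-1}$. Since $v(n)=v(T-1)+\sum_\ell c_\ell(\ell-n)_+$, we have

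$$f'\Sigma f=\mathcal E(F):=v(T-1)(F_T-F_0)^2+\sum_\ell c_\ell\sum_{t\in\mathbb Z}(F_{t+\ell}-F_t)^2.\tag{A.5}$$

This is the energy of $F$ in the network of Section 5. Some $c_\ell$ is positive, so $\Sigma$ is positive definite. Because $f'(d_s-d_{s'})=F_{s'}-F_s$,

$$R(s,s')=\max_F\frac{(F_{s'}-F_s)^2}{\mathcal E(F)},\tag{A.6}$$

which is the effective resistance.

*Interior shares.* Let $G_\ell(\omega)=|\sum_{t=1}^\ell e^{it\omega}|^2$ and $G=\sum_\ell c_\ell G_\ell$. Let integrals denote averages over $\omega\in[0,2\pi]$. By Parseval's identity, $\mathcal E(F)\ge\int|\hat f|^2G$. The Cauchy–Schwarz inequality then gives

$$(F_{s\pm\ell}-F_s)^2\le\mathcal E(F)\int G_\ell/G.$$

For $0<s<T$, node $s$ has two edges of conductance $c_\ell$ for each $\ell$, one in each direction. By (A.6),

$$\sum_{s'\ne s}c_{ss'}R(s,s')\le2\sum_\ell c_\ell\int G_\ell/G=2.$$

Thus $p^0_s\ge0$.

*Optimality.* Let $\Omega$ be the Laplacian of the network, $\Gamma$ its pseudoinverse, and $\Gamma_d$ the vector of diagonal entries of $\Gamma$. Then $R(s,s')=\Gamma_{ss}+\Gamma_{s's'}-2\Gamma_{ss'}$, and so

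$$I(p)=\tfrac12\sum_{s,s'}p_sp_{s'}R(s,s')=p'\Gamma_d-p'\Gamma p.$$

This function is strictly concave on the simplex. Using $\Omega\Gamma=\mathrm{Id}-\mathbf{11}'/(T+1)$, the definition (11) becomes

$$p^0=\tfrac12\Omega\Gamma_d+\mathbf 1/(T+1).$$

In particular, the entries of $p^0$ sum to 1.

An allocation $p$ is optimal exactly when $\Gamma_d-2\Gamma p+\nu$ is constant for some $\nu\ge0$ with $\nu'p=0$. Multiplying by $\Omega$, this condition is equivalent to

$$p=p^0+\tfrac12\Omega\nu.$$

If $p^0_0\ge0$, then $p^0$ is an allocation, and it satisfies the condition with $\nu=0$.

Suppose instead that $p^0_0<0$. If $\nu_0=0$, then $(\Omega\nu)_0\le0$, which would make $p_0$ negative. Hence $\nu_0>0$ and $p_0=0$. The same argument gives $p_T=0$. ∎

### A.5. Proof of Theorem 3

Let $\Sigma_\ell$ be the covariance matrix of $\ell$ consecutive periods. Define $Q(\ell)=\mathbf 1'\Sigma_\ell^{-1}\mathbf 1$, with $Q(0)=0$. Restricting (A.6) to increments supported between $s$ and $s'$ gives $R(s,s')\ge Q(|s-s'|)$.

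We first show that $\Sigma_\ell^{-1}\mathbf 1\ge0$. This fact appears in Alfonsi et al. (2012), and the following argument makes the proof self-contained.

Up to a positive factor, $\Sigma_\ell^{-1}\mathbf 1$ is the vector of increments of the unique minimizer $F$ of the energy (A.5) among functions that equal 0 for $t\le0$ and 1 for $t\ge\ell$. Truncation does not increase the energy, so $0\le F\le1$.

Let $F^+_t=F_{t+1}$. Then $\min(F,F^+)$ is admissible, and $\max(F,F^+)$ is a translate of an admissible function. Comparing edge by edge, their energies sum to at most $2\mathcal E(F)$. By uniqueness, $\min(F,F^+)=F$, so $F$ is nondecreasing.

Next, $Q(\ell)=\max_f(2\cdot\mathbf 1'f-f'\Sigma_\ell f)$, and the maximizer $\Sigma_\ell^{-1}\mathbf 1$ is nonnegative. Split it into two consecutive blocks. Their cross term in $f'\Sigma_\ell f$ is nonnegative, so $Q(\ell_1+\ell_2)\le Q(\ell_1)+Q(\ell_2)$.

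There are $(T+1)(T+2)/2$ ways to write $T=\ell_1+\ell_2+\ell_3$ with nonnegative integer parts. Each part takes the value $\ell$ in $T+1-\ell$ of them. Summing $Q(T)\le Q(\ell_1)+Q(\ell_2)+Q(\ell_3)$ over all of them gives

$$\sum_{\ell=1}^T(T+1-\ell)Q(\ell)\ge\tfrac16(T+1)(T+2)Q(T).$$

The left side is at most $(T+1)^2I(p^{eq})$, and $I(p^{par})=Q(T)/4$. This proves (12).

With uncorrelated errors, $R(s,s')=Q(|s-s'|)=|s-s'|/v(0)$, and every step is an equality. ∎

## References

Ahuja, R. K., Hochbaum, D. S., & Orlin, J. B. (2003). Solving the convex cost integer dual network flow problem. *Management Science*, 49, 950–964.

Alfonsi, A., Schied, A., & Slynko, A. (2012). Order book resilience, price manipulation, and the positive portfolio problem. *SIAM Journal on Financial Mathematics*, 3, 511–533.

Bertrand, M., Duflo, E., & Mullainathan, S. (2004). How much should we trust differences-in-differences estimates? *Quarterly Journal of Economics*, 119, 249–275.

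Devriendt, K., & Lambiotte, R. (2022). Discrete curvature on graphs from the effective resistance. arXiv:2201.06385.

Devriendt, K., Martin-Gutierrez, S., & Lambiotte, R. (2022). Variance and covariance of distributions on graphs. *SIAM Review*, 64, 343–359.

Foster, R. M. (1949). The average impedance of an electrical network. In *Contributions to Applied Mechanics (Reissner Anniversary Volume)*, 333–340.

Girling, A. J., & Hemming, K. (2016). Statistical efficiency and optimal design for stepped cluster studies under linear mixed effects models. *Statistics in Medicine*, 35, 2149–2166.

Hooper, R., & Girling, A. (2026). Optimal designs for incomplete stepped wedge trials. arXiv:2606.04637.

Hussey, M. A., & Hughes, J. P. (2007). Design and analysis of stepped wedge cluster randomized trials. *Contemporary Clinical Trials*, 28, 182–191.

Kasza, J., Hemming, K., Hooper, R., Matthews, J. N. S., & Forbes, A. B. (2019). Impact of non-uniform correlation structure on sample size and power in multiple-period cluster randomised trials. *Statistical Methods in Medical Research*, 28, 703–716.

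Lawrie, J., Carlin, J. B., & Forbes, A. B. (2015). Optimal stepped wedge designs. *Statistics & Probability Letters*, 99, 210–214.

Li, F. (2020). Design and analysis considerations for cohort stepped wedge cluster randomized trials with a decay correlation structure. *Statistics in Medicine*, 39, 438–455.

Moerbeek, M. (2023). Optimal allocation of clusters in stepped wedge designs with a decaying correlation structure. *PLoS ONE*, 18, e0289275.

Thompson, J. A., Fielding, K., Hargreaves, J., & Copas, A. (2017). The optimal design of stepped wedge trials with equal allocation to sequences and a comparison to other trial designs. *Clinical Trials*, 14, 639–647.

Watson, S. I., Girling, A., & Hemming, K. (2023). Optimal study designs for cluster randomised trials: An overview of methods and results. *Statistical Methods in Medical Research*, 32, 2135–2157.

Xiong, R., Athey, S., Bayati, M., & Imbens, G. (2024). Optimal experimental design for staggered rollouts. *Management Science*, 70, 5317–5336.

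Zhan, Z., de Bock, G. H., & van den Heuvel, E. R. (2018). Optimal unidirectional switch designs. *Statistics in Medicine*, 37, 3573–3588.
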